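\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\cL{\mathcal L}
\def\cG{\mathcal G}
\def\ord{\operatorname{ord}}
\def\eop{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title{Non-cubicity of the values of the Tschakaloff partial theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the value of the partial theta function $T_q(z)=\sum_{k\ge 0} q^{-k(k+1)/2}z^k$ is not an algebraic number of degree at most three when $q$ is an integer with $|q|\ge 2$ and $z$ is a nonzero rational number. The irrationality of these numbers has been known for more than a century, and B\'ezivin excluded degree two in 1998. The later refinements of his method do not reach degree three.

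We obtain a lower bound, polynomial in the height, for the distance from such a value to the algebraic numbers of degree at most three. Our theorem is stated for algebraic $q$ and $z$, in the complex and in the $p$-adic case. It also enlarges the sets of rational numbers $q$ for which irrationality and non-quadraticity are known.

The proof uses Hankel determinants that contain moments of both positive and negative orders.
\end{abstract}

\section{Introduction}
The series
$$T_q(z)=\sum_{k=0}^\infty \frac{z^k}{q^{k(k+1)/2}}, \qquad |q|>1, \eqno(1.1)$$
known as the Tschakaloff function or the partial theta function, is one of the simplest $q$-series, and its arithmetic properties have been studied since 1915. Its values at nonzero rational points are expected to be transcendental when $q$ is an integer. Apart from the points where (1.1) reduces to a theta constant, the best general result known to us says that they are neither rational nor quadratic. In this paper we settle the case of degree three. For example, none of the numbers
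$$\sum_{k\ge 0} \frac{(-1)^k}{2^{k(k+1)/2}}, \qquad \sum_{k\ge 0} \frac{1}{2^{k(3k+1)/2}}, \qquad \sum_{k\ge 0} \frac{3^k}{2^{k^2}} \eqno(1.2)$$
is a root of a nonzero polynomial of degree at most three with rational coefficients.

We obtain this result from a theorem about arbitrary number fields. The theorem also gives a measure of approximation by cubic numbers, a $p$-adic analogue, and new cases of irrationality and non-quadraticity for rational $q$. We do not prove transcendence.

The first irrationality results are due to Bernstein and Sz\'asz \cite{BS} and to Tschakaloff \cite{Ts}. Let $q=a/b$ be a fraction in lowest terms, let $\gamma=\log|b|/\log|a|$, and let $\alpha\ne 0$ be rational. Tschakaloff showed that $T_q(\alpha)$ is irrational if $\gamma<(3-\sqrt5)/2$. In \cite{Be} B\'ezivin introduced a method based on Hankel determinants, and proved irrationality for $\gamma<15/28$ and non-quadraticity for $\gamma<1/14$. Choulet \cite{Ch} replaced these bounds by $17/28$ and $3/14$. Krattenthaler, Rochev, V\"a\"an\"anen, and Zudilin \cite{KRVZ} discovered large cyclotomic factors of the determinants and obtained $0.6525\ldots$ and $0.3051\ldots$. For integer $q$ their estimates exclude the degrees smaller than $2.878\ldots$, and so they leave the cubic case open.

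The method was extended to linear independence questions by Rochev \cite{Ro}, and Zudilin \cite{Zu} applied Hankel determinants to the $q$-logarithm. If $q$ is algebraic and $\alpha$ has the form $q^j$ or $\pm q^{j+1/2}$, with $j\in\Z$, then the transcendence of $T_q(\alpha)$ is a consequence of Nesterenko's theorem on modular functions. See \cite{Ne}, \cite{Ber}, and \cite{DNNS}.

The next section explains the plan of the proof and what it takes from \cite{Be} and \cite{KRVZ}, and it closes with a guide to the rest of the paper.

\section{Main steps in the proof}
This section is only an outline. All its assertions are proved later.

Put $\tau_s=s(s+1)/2$. Let $q$, $z$, and $X$ be indeterminates and define $m_s$, for all integers $s$, by
$$m_{-1}=X, \qquad m_s=q^s m_{s-1}-z^s, \qquad s\in\Z. \eqno(2.1)$$
If we give numerical values to $q$ and $z$ and take $X=T_q(z)$, then the $m_s$ become the moments of a discrete measure whose nodes are $zq^{-j}$, for $j\ge1$. The masses decrease so fast that the moments of negative order also exist.

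The determinants used in \cite{Be} and \cite{KRVZ} have the form $\det[m_{i+j}]$. We use instead
$$D_N=\det\,[\,m_{i+j-N}\,]_{0\le i,j<n}, \qquad n=3N. \eqno(2.2)$$
The relation $n=3N$ is kept throughout the paper. We will see that $D_N$ is a polynomial in $q$ with the following properties, where terms of order $o(N^3)$ are omitted.
\begin{enumerate}
\item Its degree is at most $\frac{21}{2}N^3$.
\item It is divisible by a power of $q$ with exponent $\frac83N^3$.
\item It is divisible by a product of cyclotomic polynomials of total degree $27\sigma\pi^{-2}N^3$.
\item For $X=T_q(z)$ it is not zero, and $\log|D_N|$ equals $-9N^3\log|q|$.
\end{enumerate}
Here
$$\sigma=\sum_{c\in S}\frac1{c^2}=0.523201\ldots, \qquad S=\{c\ge1: c\not\equiv1 \ ({\rm mod}\ 3)\}=\{2,3,5,6,\ldots\}. \eqno(2.3)$$
Define
$$\rho=\frac{21}2-\frac83-\frac{27\sigma}{\pi^2}=6.4020\ldots, \qquad \eta_0=\frac{39}{2\rho}=3.0459\ldots. \eqno(2.4)$$
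The inequality $\eta_0>3$ can be checked by hand. It is equivalent to $\sigma>4\pi^2/81$. The multiples of 3 contribute $\pi^2/54$ to $\sigma$, and
$$\frac14+\frac1{25}+\frac1{64}=0.305625>\frac{5\pi^2}{162}=\frac{4\pi^2}{81}-\frac{\pi^2}{54}.$$

Dividing $D_N$ by the factors in properties 2 and 3 we get a polynomial $R_N$ whose degree in $q$ is at most $\rho N^3$. Suppose that $q$ is an integer, $z$ is rational, and $T_q(z)$ is algebraic of degree $d$. Then the value of $R_N$ is a nonzero algebraic number with a negligible denominator, and the absolute value of its norm is at most $|q|^{(d\rho-39/2)N^3}$. This is impossible if $d<\eta_0$.

This way of reaching a contradiction is due to B\'ezivin \cite{Be}. Properties 2 and 3 extend to (2.2) the factorization found in \cite{KRVZ}. The new ingredient is the use of moments of negative order, with a shift proportional to the size of the determinant. The shift weakens properties 2 and 4, but it lowers the degree and leaves the cyclotomic factors unchanged, and the balance is favorable. Since the shift depends on $N$, we prove the nonvanishing of $D_N$ by an asymptotic formula, and not by Kronecker's rationality criterion.

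In Section 3 we collect notation and standard facts. In Section 4 we prove properties 1 and 2, and in Section 5 we prove property 3. In Section 6 we state the main theorem. In Section 7 we apply it to integer values of $q$, and in Section 8 to rational, algebraic, and $p$-adic cases. Section 9 contains the proof of property 4 and of the main theorem.

\section{Preliminary material}
Let $\Omega$ be either $\C$, or the completion $\C_p$ of an algebraic closure of $\Q_p$, with its usual absolute value $|\cdot|$. All our number fields are subfields of $\Omega$.

Let $L$ be a number field. For each place $v$ of $L$ let $|\cdot|_v$ be the absolute value that extends the usual real or $p$-adic absolute value of $\Q$, and let $n_v=[L_v:\Q_v]/[L:\Q]$. The sum of the $n_v$ over the archimedean places is 1. We denote by $w$ the place induced by $\Omega$, so that $|x|_w=|x|$. For nonzero $x$ in $L$ we have the product formula and the definition of the height,
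$$\sum_v n_v\log|x|_v=0, \qquad h(x)=\sum_v n_v\log^+|x|_v, \eqno(3.1)$$
where $\log^+y=\log\max(1,y)$. We put $h(0)=0$. The height does not depend on $L$, and (3.1) gives $\sum_v n_v\big|\log|x|_v\big|=2h(x)$. See \cite[Ch.~1]{BG}.

Let $\cL$ be a linear functional on the Laurent polynomials in $t$ over a commutative ring. Let $\{P_i\}$ and $\{Q_j\}$ be two lists of $n$ polynomials of degree less than $n$, and let $A$ and $B$ be their matrices of coefficients with respect to $1,t,\ldots,t^{n-1}$. By bilinearity
$$\det[\cL(t^{-N}P_iQ_j)]=\det A\ \det B\ \det[\cL(t^{i+j-N})]_{0\le i,j<n}. \eqno(3.2)$$
If $P_i$ is monic of degree $i$, for $0\le i<n$, then $\det A=1$.

We denote by $\Phi_l$ the $l$-th cyclotomic polynomial and by $\varphi(l)$ its degree. For $r>1$ let $\beta(r)=\prod_{k\ge1}(1-r^{-k})$, which is a positive number. If $|y|\ge r$ then both $|1-y^{-k}|$ and its reciprocal are at least $1-r^{-k}$. By M\"obius inversion $y^{-\varphi(l)}\Phi_l(y)$ is a product of factors $(1-y^{-k})^{\pm1}$ with distinct values of $k$. Therefore
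$$|\Phi_l(y)|\ge\beta(r)\,|y|^{\varphi(l)}, \qquad |y|\ge r, \eqno(3.3)$$
for any absolute value. We also need the classical estimate \cite[Theorem 330]{HW}
$$\sum_{l\le y}\varphi(l)=\frac{3y^2}{\pi^2}+O(y\log(y+2)), \qquad y\ge0. \eqno(3.4)$$

Finally, the numbers $\tau_s$ are nonnegative integers for all $s\in\Z$, and they satisfy
$$\tau_{s+j}=\tau_s+sj+\tau_j. \eqno(3.5)$$

\section{The moments functional}
In this section and the next one $q$, $z$, and $X$ are indeterminates. The solution of (2.1) is
$$m_s=q^{\tau_s}X-\sum_{k=0}^s q^{\tau_s-\tau_k}z^k, \qquad s\ge-1, \eqno(4.1)$$
and
$$m_s=q^{\tau_s}X+\sum_{k=s+1}^{-1} q^{\tau_s-\tau_k}z^k, \qquad s\le-1. \eqno(4.2)$$
In both sums we have $0\le\tau_k\le\tau_s$. Therefore every $m_s$ belongs to the ring $\Z[q,z,z^{-1},X]$, and its degree in $q$ is $\tau_s$. Note that no negative powers of $q$ appear, even when $s$ is negative.

\begin{lemma}
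The degree of $D_N$ in $q$ is at most
$$\delta_N=\sum_{i=0}^{n-1}\tau_{2i-N}=\frac{21}2N^3+O(N^2). \eqno(4.3)$$
Its degree in $X$ is at most $3N$, the exponents of $z$ lie between $-15N^2$ and $15N^2$, and the sum of the absolute values of its coefficients is at most $n!\,(5N+2)^n$.
\end{lemma}

{\it Proof:} The term of $D_N$ that corresponds to a permutation $\pi$ has degree $\sum_i\tau_{i+\pi(i)-N}$ in $q$. This number differs from $\sum_i i\,\pi(i)$ by a quantity independent of $\pi$, and hence it is largest for the identity. The main term in (4.3) is $\int_0^{3N}\frac12(2x-N)^2\,dx=\frac{126}{12}N^3$.

Each entry of (2.2) is some $m_s$ with $|s|\le5N$. It is linear in $X$, it has at most $|s|+2$ terms, with coefficients $\pm1$, and its exponents of $z$ have absolute value at most $|s|$. This gives the other assertions. \eop

Let $\cL$ be the linear functional defined by $\cL(t^s)=m_s$, for $s\in\Z$. The recurrence (2.1) is equivalent to
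$$\cL(P(t))=\cL(t^{-1}P(qt))-P(z) \eqno(4.4)$$
for every Laurent polynomial $P$. Consider the Newton basis with nodes $z,zq,zq^2,\ldots$, that is, $u_0(t)=1$ and
$$u_k(t)=(t-z)(t-zq)\cdots(t-zq^{k-1}), \qquad k\ge1,$$
and define the generalized moments $m_{s,k}=\cL(t^su_k(t))$. We write $\ord_q$ for the order of vanishing at $q=0$. The next lemma and theorem adapt to negative indices the argument used in \cite{KRVZ} to find the power of $q$ that divides $\det[m_{i+j}]$.

\begin{lemma}
For $s\in\Z$ and $k\ge0$ we have $\ord_q m_{s,k}\ge ks$.
\end{lemma}

{\it Proof:} For $k=0$ this follows from (4.1) and (4.2). If $k\ge1$ then $u_k(z)=0$ and $u_k(qt)=q^{k-1}(qt-z)u_{k-1}(t)$. Taking $P=t^su_k$ in (4.4) we obtain
$$m_{s,k}=q^{s+k-1}\,(q\,m_{s,k-1}-z\,m_{s-1,k-1}). \eqno(4.5)$$
By induction on $k$ both terms in the parentheses have order at least $(k-1)(s-1)$, and $s+k-1+(k-1)(s-1)=ks$. \eop

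\begin{theorem}
The determinant $D_N$ is divisible by $q^{e_0}$, where
$$e_0=\frac{N(N-1)(8N-1)}3. \eqno(4.6)$$
\end{theorem}

{\it Proof:} Let $k_i=\min(i,N)$. The polynomial $P_i=t^{i-k_i}u_{k_i}(t)$ is monic of degree $i$. Using (3.2) with $Q_j=t^j$ we get
$$D_N=\det[\,m_{i+j-k_i-N,\;k_i}\,]_{0\le i,j<n}.$$
By Lemma 4.2 the term that corresponds to a permutation $\pi$ has order at least $\sum_i k_i\,(i+\pi(i)-k_i-N)$. Since the $k_i$ are nondecreasing, the rearrangement inequality shows that this sum is smallest when $\pi(i)=n-1-i$. Its value is then
$$\sum_{i=0}^{n-1}k_i\,(2N-1-k_i)=\sum_{i=0}^{N-1}i\,(2N-1-i)+2N^2(N-1)=e_0.$$
This proves the theorem. \eop

\section{The cyclotomic factors}
For $l\ge1$ define
$$e_l=\sum_{c\in S}\max(0,\,n-cl), \eqno(5.1)$$
where $S$ is the set in (2.3). These are the exponents obtained in \cite{KRVZ} for $\det[m_{i+j}]$. We show that the shift does not affect them.

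\begin{theorem}
For every $l\ge1$ the determinant $D_N$ is divisible by $\Phi_l(q)^{e_l}$.
\end{theorem}

{\it Proof:} Let $\zeta$ be a primitive $l$-th root of unity and let $\kappa=\zeta^{\tau_l}$. By (3.5) we have $\zeta^{\tau_{s+l}}=\kappa\,\zeta^{\tau_s}$. Let $F=\C(z,X)$ and substitute $q=\zeta e^\epsilon$, so that the $m_s$ become elements of $F[[\epsilon]]$. It is enough to show that $\ord_\epsilon D_N\ge e_l$.

We first split $\cL$ in two parts. Let $V_r$ be the space of sequences $y:\Z\to F$ that agree, on each residue class modulo $l$, with a polynomial of degree at most $r$. It has finite dimension over $F$, and the operator
$$(Ky)(s)=y(s)-z^{-1}\zeta^s\,y(s-1)$$
maps it into itself. If $Ky=0$ then $y(s+l)=\kappa z^{-l}y(s)$. Since $\kappa z^{-l}\ne1$, a comparison of leading coefficients on each residue class gives $y=0$. Therefore $K$ is invertible on $V_r$, and we can define $y_r\in V_r$ recursively by $Ky_0=-1$ and
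$$(Ky_r)(s)=z^{-1}\zeta^s\sum_{k=1}^r\frac{s^k}{k!}\,y_{r-k}(s-1), \qquad r\ge1.$$
The series $Y(s)=\sum_{r\ge0}y_r(s)\epsilon^r$ satisfies $Y(s)=z^{-1}q^sY(s-1)-1$. Hence $z^sY(s)$ satisfies the recurrence in (2.1), and $m_s-z^sY(s)$ satisfies the corresponding homogeneous recurrence. Therefore
$$m_s=z^sY(s)+C\,\zeta^{\tau_s}e^{\epsilon\tau_s}, \qquad s\in\Z, \eqno(5.2)$$
where $C\in F[[\epsilon]]$ does not depend on $s$. Let $\cL=\cL_1+\cL_2$ be the decomposition given by the two terms in (5.2).

Put $U=t^l-z^l$ and $W=t^l-\kappa$, and let $(\nabla y)(s)=y(s+l)-y(s)$. For $a,b\ge0$ we have
$$\cL_1(t^sU^a)=z^{s+al}\,\nabla^aY(s), \qquad \cL_2(t^sW^b)=C\kappa^b\zeta^{\tau_s}\,\nabla^b e^{\epsilon\tau_s}.$$
The coefficient of $\epsilon^r$ in $Y$ lies in $V_r$, and so it is annihilated by $\nabla^a$ if $r<a$. The coefficient of $\epsilon^r$ in $e^{\epsilon\tau_s}$ is a polynomial in $s$ of degree $2r$, and so it is annihilated by $\nabla^b$ if $2r<b$. By linearity we obtain
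$$\ord_\epsilon\cL(P\,U^aW^b)\ge\min(a,b/2), \qquad P\in F[t,t^{-1}]. \eqno(5.3)$$

For $0\le i<n$ let $c_i=\lfloor i/l\rfloor$, $a_i=\lfloor(c_i+1)/3\rfloor$, and $b_i=c_i-a_i$. The polynomial
$$P_i=t^{i-c_il}\,U^{a_i}W^{b_i}$$
is monic of degree $i$, and hence $D_N=\det[\cL(t^{-N}P_iP_j)]$ by (3.2). Let $\omega_i=\min(a_i,b_i/2)$. By (5.3) the $(i,j)$ entry has order at least $\omega_i+\omega_j$, and therefore $\ord_\epsilon D_N\ge\sum_i2\omega_i$.

If $c_i$ equals $3k$, $3k+1$, or $3k+2$, then $2\omega_i$ equals $2k$, $2k$, or $2k+1$, respectively. In each case $2\omega_i$ is the number of $c\in S$ with $c\le c_i$, that is, with $cl\le i$. The sum of these numbers over $0\le i<n$ is $e_l$. \eop

The polynomials $q$ and $\Phi_l(q)$ are monic and pairwise coprime. Therefore Theorems 4.1 and 5.1 give us the factorization
$$D_N=\Delta_N(q)\,R_N(q,z,X), \qquad \Delta_N(q)=q^{e_0}\prod_{l\ge1}\Phi_l(q)^{e_l}, \eqno(5.4)$$
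with $R_N\in\Z[q,z,z^{-1},X]$.

We compute next the degree of $\Delta_N$. For $c\le n$, equation (3.4) gives
$$\sum_{l\ge1}\varphi(l)\max(0,n-cl)=c\int_0^{n/c}\sum_{l\le y}\varphi(l)\,dy=\frac{n^3}{\pi^2c^2}+O\Big(\frac{n^2\log n}c\Big).$$
The left-hand side is zero for $c>n$. Summing over $c\in S$ and adding (4.6) we get
$$\deg\Delta_N=\Big(\frac83+\frac{27\sigma}{\pi^2}\Big)N^3+O(N^2\log^2N). \eqno(5.5)$$
Hence the degree of $R_N$ in $q$ is at most
$$\rho_N=\delta_N-\deg\Delta_N=\rho N^3+O(N^2\log^2N). \eqno(5.6)$$
There are $O(n\log n)$ pairs $(c,l)$ with $cl<n$, and thus $\sum_{l\ge1}e_l=O(N^2\log N)$. From (3.3) we obtain, for each $r>1$,
$$\log|\Delta_N(y)|\ge\deg\Delta_N\,\log|y|-O_r(N^2\log N), \qquad |y|\ge r. \eqno(5.7)$$

\section{The main theorem}
From now on $q$ and $\alpha$ are algebraic numbers in $\Omega$, with $|q|>1$ and $\alpha\ne0$. Then the series $T_q(\alpha)$ converges in $\Omega$, and $h(q)>0$. For a number field $L\subset\Omega$ that contains $q$ we define
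$$\eta(L)=\frac{h(q)}{n_w\log|q|}. \eqno(6.1)$$
The number $1/\eta(L)$ is the fraction of the height of $q$ that is contributed by the place $w$. Since $n_w\ge1/[L:\Q]$ we have
$$\eta(L)\le[L:\Q]\,\frac{h(q)}{\log|q|}. \eqno(6.2)$$

\begin{theorem}
Let $0<\eta_1<\eta_0=3.0459\ldots$. There is a constant $c>0$, which depends only on $\Omega$, $q$, $\alpha$, and $\eta_1$, with the following property. If $L\subset\Omega$ is a number field that contains $q$ and $\alpha$ and satisfies $\eta(L)\le\eta_1$, then
$$|T_q(\alpha)-\xi|\ge e^{-c\,(1+h(\xi))}, \qquad \xi\in L. \eqno(6.3)$$
In particular $T_q(\alpha)$ does not belong to $L$.
\end{theorem}

We postpone the proof to Section 9 and describe first some consequences.

\section{The case of integer $q$}
Let $\Omega=\C$ and let $q$ be an integer with $|q|\ge2$. Then $h(q)=\log|q|$, and (6.2) becomes $\eta(L)\le[L:\Q]$. Taking $\eta_1=3$ in Theorem 6.1 we obtain the result announced in the title.

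\begin{corollary}
If $\alpha\ne0$ then $\alpha$ and $T_q(\alpha)$ do not lie in a common number field of degree at most three. In particular, if $\alpha$ is a nonzero rational number then $T_q(\alpha)$ is not rational, quadratic, or cubic.
\end{corollary}

Note that, as a consequence, no zero of the entire function $T_q$ is algebraic of degree at most three. We also have a quantitative version.

\begin{corollary}
Let $\alpha$ be a nonzero rational number. There is a constant $c'=c'(q,\alpha)$ such that
$$|P(T_q(\alpha))|\ge(2H)^{-c'} \eqno(7.1)$$
for every nonzero $P\in\Z[X]$ of degree at most three whose coefficients have absolute value at most $H$.
\end{corollary}

{\it Proof:} The Mahler measure of $P$ is at most $2H$, and so each root $\xi$ of $P$ has $h(\xi)\le\log(2H)$. We apply (6.3) to each root, with $L=\Q(\xi)$ and $\eta_1=3$, and multiply the inequalities. Since the leading coefficient of $P$ is a nonzero integer we get $|P(T_q(\alpha))|\ge(2eH)^{-3c}$, and this implies (7.1). \eop

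Let $f$ be a quadratic polynomial that has a positive leading coefficient and maps $\Z$ into $\Z$. We can write $f(k)=f_2\tau_k+f_1k+f_0$ with integers $f_0,f_1$ and $f_2\ge1$. For an integer $g\ge2$ and a nonzero rational number $x$ we have
$$\sum_{k\ge0}\frac{x^k}{g^{f(k)}}=g^{-f_0}\,T_q(xg^{-f_1}), \qquad q=g^{f_2}. \eqno(7.2)$$
Therefore none of the numbers (7.2) is algebraic of degree at most three. They include the examples (1.2).

\section{Other values of $q$}
Let $\Omega=\C$ and let $q=a/b$ be a fraction in lowest terms with $|a|>|b|$. Put $\gamma=\log|b|/\log|a|$. Then $h(q)=\log|a|$ and $\log|q|=(1-\gamma)h(q)$, and (6.2) gives $\eta(L)\le[L:\Q]/(1-\gamma)$.

\begin{corollary}
Let $d\in\{1,2,3\}$ and $\alpha\ne0$. If $\gamma<1-d/\eta_0$ then $\alpha$ and $T_q(\alpha)$ do not lie in a common number field of degree at most $d$.
\end{corollary}

The following table compares the upper bounds for $\gamma$.
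\begin{center}
\begin{tabular}{l|ccc}
 & $d=1$ & $d=2$ & $d=3$\\ \hline
B\'ezivin \cite{Be} & $0.5357\ldots$ & $0.0714\ldots$ & none\\
Choulet \cite{Ch} & $0.6071\ldots$ & $0.2142\ldots$ & none\\
Krattenthaler et al. \cite{KRVZ} & $0.6525\ldots$ & $0.3051\ldots$ & none\\
Corollary 8.1 & $0.6716\ldots$ & $0.3433\ldots$ & $0.0150\ldots$
\end{tabular}
\end{center}
For example, if $\alpha$ is a nonzero rational number then $T_{11/5}(\alpha)$ is irrational, and $T_{9/2}(\alpha)$ is not quadratic.

If $q$ is a Pisot or a Salem number then $h(q)=\log q/[\Q(q):\Q]$, and hence $\eta(L)\le[L:\Q(q)]$. Therefore, for nonzero $\alpha\in\Q(q)$, the number $T_q(\alpha)$ is not algebraic of degree at most three over $\Q(q)$.

If $\Omega=\C_p$ and $q=1/p$ then $h(q)=\log p=\log|q|$, and hence $\eta(L)\le[L:\Q]$. Therefore, for nonzero rational $\alpha$, the $p$-adic number $\sum_{k\ge0}p^{k(k+1)/2}\alpha^k$ is not algebraic of degree at most three over $\Q$.

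\section{The proof of Theorem 6.1}
We divide the proof into three steps. First we find the size of $D_N(q,\alpha,\xi)$ in $\Omega$ when $\xi$ is close to $T_q(\alpha)$. Then we bound $R_N(q,\alpha,\xi)$ at every place of $L$. Finally we apply the product formula.

We write $\mu=T_q(\alpha)$. The constants in this section may depend on $\Omega$, $q$, and $\alpha$, but they never depend on $N$, $L$, or $\xi$.

\begin{lemma}
There are constants $c_1$ and $N_1$ such that, if $N\ge N_1$ and $\xi\in\Omega$ satisfies $|\xi-\mu|\le e^{-c_1N^2}$, then $D_N(q,\alpha,\xi)\ne0$ and
$$\log|D_N(q,\alpha,\xi)|=-9N^3\log|q|+O(N^2). \eqno(9.1)$$
\end{lemma}

{\it Proof:} Take $z=\alpha$ and $X=\xi$, and let $x_j=\alpha q^{-j}$. From (4.1), (4.2), and (3.5) we obtain, for every $s\in\Z$,
$$m_s=q^{\tau_s}\sum_{k>s}\alpha^kq^{-\tau_k}+(\xi-\mu)\,q^{\tau_s}=\sum_{j\ge1}\alpha^jq^{-\tau_j}x_j^s+(\xi-\mu)\,q^{\tau_s}.$$
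Let $\cG$ be the functional defined by $\cG(t^s)=q^{\tau_s}$. For every polynomial $P$ we have
$$\cL(t^{-N}P)=\sum_{j\ge1}g_jP(x_j)+(\xi-\mu)\,\cG(t^{-N}P), \qquad g_j=\alpha^{j-N}q^{Nj-\tau_j}. \eqno(9.2)$$

Let
$$\ell_i(t)=\prod_{1\le k\le n,\ k\ne i}\frac{t-x_k}{x_i-x_k}, \qquad 1\le i\le n,$$
be the Lagrange polynomials of the nodes $x_1,\ldots,x_n$. By (9.2) the matrix $[\cL(t^{-N}\ell_i\ell_k)]$ is equal to ${\rm diag}(g_1,\ldots,g_n)\,(I+E)$, where
$$E_{i,k}=\sum_{j>n}\frac{g_j}{g_i}\,\ell_i(x_j)\ell_k(x_j)+\frac{\xi-\mu}{g_i}\,\cG(t^{-N}\ell_i\ell_k). \eqno(9.3)$$
The matrix of coefficients of the $\ell_i$ is the inverse of a Vandermonde matrix. Therefore (3.2) gives
$$D_N(q,\alpha,\xi)=\det(I+E)\ \prod_{i=1}^ng_i\prod_{1\le i<k\le n}(x_i-x_k)^2. \eqno(9.4)$$

We show now that $E$ is small. Let $\beta=\beta(|q|)$. If $i,k\le n<j$ and $k\ne i$ then
$$|x_j-x_k|=|x_k|\,|1-q^{k-j}|, \qquad |x_i-x_k|\ge|x_k|\,|1-q^{-|i-k|}|.$$
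As $k$ varies, $j-k$ takes each positive value at most once and $|i-k|$ takes it at most twice. Hence $|\ell_i(x_j)|\le\beta^{-3}$.

The function $j\mapsto\log|g_j|$ is concave. Its value at $j=1$ is $O(N)$ and its value at $j=n$ is $-\frac32N^2\log|q|+O(N)$. Thus, for large $N$, we have $|g_i|\ge|g_n|$ for $1\le i\le n$. For $j\ge n$ we have
$$|g_{j+1}/g_j|=|\alpha|\,|q|^{N-j-1}\le|\alpha|\,|q|^{-2N}.$$
Therefore the sum over $j$ in (9.3) is $O(|q|^{-2N})$.

For the other term in (9.3), note that the $x_k$ are bounded and that $|x_i-x_k|\ge e^{-O(N)}$ for distinct $i,k\le n$. So the sum of the absolute values of the coefficients of $\ell_i\ell_k$ is at most $e^{O(N^2)}$. The numbers $|g_i|^{-1}$, and the numbers $|q|^{\tau_s}$ with $|s|\le5N$, are also at most $e^{O(N^2)}$. Hence that term has absolute value at most $|\xi-\mu|\,e^{O(N^2)}$, which is at most $|q|^{-2N}$ if $c_1$ is large enough.

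Thus the entries of $E$ are bounded by a number $\theta=O(|q|^{-2N})$. Expanding the determinant we get $|\det(I+E)-1|\le(1+n\theta)^n-1$, and this is less than $1/2$ for large $N$. Then (9.4) is not zero. Since $\log|x_i-x_k|=-i\log|q|+O(1)$ for $i<k$, we obtain
$$\log|D_N(q,\alpha,\xi)|=-\log|q|\,\sum_{i=1}^{n}\big(\tau_i-Ni+2i(n-i)\big)+O(N^2).$$
Up to $O(N^2)$, the last sum is
$$\sum_{i=1}^{3N}\Big(5Ni-\frac32i^2\Big)=\frac{45}2N^3-\frac{27}2N^3+O(N^2).$$
This proves (9.1). \eop

In the second step we use the factorization (5.4).

\begin{lemma}
Let $r>1$ and let $N$ be large. Let $v$ be a place of a number field that contains $q$, $\alpha$, and $\xi$. Then
$$\log|R_N(q,\alpha,\xi)|_v\le\rho_N\log^+|q|_v+15N^2\big|\log|\alpha|_v\big|+3N\log^+|\xi|_v+B_v, \eqno(9.5)$$
where $B_v=0$ if $v$ is not archimedean, and $B_v=\rho_N\log r+O_r(N^2\log N)$ if $v$ is archimedean.
\end{lemma}

{\it Proof:} The polynomial $R_N$ has integer coefficients and degree at most $\rho_N$ in $q$. It involves the same monomials in $z$ and $X$ as $D_N$. If $v$ is not archimedean then (9.5) follows from Lemma 4.1 and the ultrametric inequality.

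If $v$ is archimedean we use the corresponding embedding to regard $q$, $\alpha$, and $\xi$ as complex numbers. Let $y$ be any complex number with $|y|=r\max(1,|q|_v)$. By Lemma 4.1
$$\log|D_N(y,\alpha,\xi)|\le\delta_N\log|y|+15N^2\big|\log|\alpha|_v\big|+3N\log^+|\xi|_v+O(N\log N).$$
Subtracting (5.7) we see that $\log|R_N(y,\alpha,\xi)|$ is bounded by the right-hand side of (9.5) on that circle. Since $R_N$ is a polynomial in $y$ and $q$ lies inside the circle, the maximum principle gives (9.5). \eop

For the third step let $L$ and $\xi$ be as in Theorem 6.1. Since $\eta_1<\eta_0=39/(2\rho)$, the number
$$\lambda=\Big(\frac{39}{2\eta_1}-\rho\Big)h(q)$$
is positive. Fix $r>1$ such that $\rho\log r=\lambda/2$. From here on the constants may also depend on $\eta_1$.

Suppose that $N$ is large and that
$$|\xi-\mu|\le e^{-c_1N^2}. \eqno(9.6)$$
By Lemma 9.1 the element $R=R_N(q,\alpha,\xi)$ of $L$ is not zero. From (9.1) and (5.7) we get
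$$\log|R|_w\le-(9N^3+\deg\Delta_N)\log|q|+O(N^2\log N). \eqno(9.7)$$
We multiply (9.5) by $n_v$ and add over the places $v\ne w$. Using (3.1) we obtain
$$\sum_{v\ne w}n_v\log|R|_v\le\rho_N\big(h(q)-n_w\log|q|+\log r\big)+3Nh(\xi)+O(N^2\log N). \eqno(9.8)$$
Since $\rho_N+\deg\Delta_N=\delta_N$, the product formula, together with (9.7) and (9.8), gives
$$(9N^3+\delta_N)\,n_w\log|q|\le\rho_N\,(h(q)+\log r)+3Nh(\xi)+O(N^2\log N).$$
By (6.1) we have $n_w\log|q|\ge h(q)/\eta_1$. Substituting (4.3) and (5.6) we arrive at
$$\frac\lambda2N^3\le3Nh(\xi)+O(N^2\log^2N).$$
Therefore there is an $N_2$, independent of $L$ and $\xi$, such that for $N\ge N_2$ the inequality (9.6) implies $N^2\le12h(\xi)/\lambda$.

Now let $N$ be the smallest integer that satisfies $N\ge N_2$ and $N^2>12h(\xi)/\lambda$. For this $N$ the inequality (9.6) is false, and $N^2=O(1+h(\xi))$. This gives (6.3), and Theorem 6.1 is proved. \eop

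\section{Final remarks}
The ratio between the shift and the size of (2.2) was chosen by means of the following computation, which is not needed for the proofs. If the upper left entry of a determinant of order $n$ is $m_s$, with $s$ close to $(2k-1)n$ and $0<k\le1/2$, then the sums that appear in Lemma 4.1, Theorem 4.1, and Lemma 9.1 have main terms $(2k^2+1/6)n^3$, $(k^2-k^3/3)n^3$, and $kn^3$. The place of $\eta_0$ is then taken by
$$\frac{2k^2+k+1/6}{k^2+k^3/3+1/6-\sigma/\pi^2}.$$
For $k=1/2$ this is the number $2.878\ldots$ that corresponds to \cite{KRVZ}, and for $k=1/3$ it is $\eta_0$. Its maximum is less than $3.05$, so another choice of the shift will not give degree four with these estimates.

The case of degree four, and the transcendence of $T_q(\alpha)$, remain open.

In \cite{KRVZ} non-quadraticity is also proved for the $q$-exponential function. In that case the coefficient $q^s$ in (2.1) is replaced by $q^s-1$, which vanishes at $s=0$, and so the moments cannot be continued to negative orders. Our proof does not apply to that function.

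\end{document}
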